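# Irreducible SL(2,ℂ) representations of 3-manifolds with p-torsion homology, for every prime p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh, Sivek and Zentner proved that a closed 3-manifold with 2-torsion or 3-torsion first homology has an irreducible $SL(2,\mathbb C)$ representation, apart from the obvious exceptions. We determine exactly the primes $p$ for which the same holds with $p$-torsion homology. We also prove that a 3-manifold whose first homology has odd order less than 35 is a lens space or has such a representation. The bound 35 is sharp.

## 1. Introduction

Manifolds are compact, connected and oriented. We count $S^3$, but not $S^1\times S^2$, as a lens space.

**Previous results.** A closed 3-manifold $Y$ is known to have an irreducible representation $\pi_1Y\to SL(2,\mathbb C)$ in the following cases.

* $H_1(Y)=0$ and $Y\neq S^3$ (Zentner [Z]).
* $H_1(Y)=(\mathbb Z/2)^r$ and $Y\ne\#^r\mathbb{RP}^3$, or $H_1(Y)=(\mathbb Z/3)^r$ and $Y$ is not a lens space (Ghosh–Sivek–Zentner [GSZ1]).
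* $H_1(Y)=\mathbb Z/4$ and $Y$ is not a lens space (Ghosh–Sivek–Zentner [GSZ2]).

This settles $|H_1(Y)|<5$. To my knowledge the case $H_1(Y)=\mathbb Z/5$ was open.

In the other direction, glue the exteriors of two nontrivial torus knots so that the meridian of each is the Seifert fibre of the other. We call the result a *Motegi manifold*. All its $SL(2,\mathbb C)$ representations are abelian [Mo]. Its first homology is cyclic, and the orders that occur are the numbers

$$uv\pm1,\qquad\text{where $u$ and $v$ each have at least two distinct prime factors.}\tag{$*$}$$

The smallest are 35 and 37. We show that this is the only obstruction for primes.

**Theorem A.** *For an odd prime $p$, the following are equivalent.*

1. *Every closed 3-manifold $Y$ with $H_1(Y)\cong(\mathbb Z/p)^r$ for some $r\ge 1$ is a lens space or has an irreducible $SL(2,\mathbb C)$ representation.*
2. *$p$ is not of the form $(*)$.*

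*Moreover, for every odd prime $p$, if $H_1(Y)\cong\mathbb Z/p$ and $Y$ has no irreducible $SL(2,\mathbb C)$ representation, then $Y$ is a lens space or admits a degree-one map to a Motegi manifold.*

The odd primes below 100 satisfying (1) are therefore exactly
$$3,5,7,11,13,17,19,23,29,31,41,43,47,53,67,79,97.$$

**Theorem B.** *If $|H_1(Y)|$ is odd and less than 35, then the closed 3-manifold $Y$ is a lens space or has an irreducible $SL(2,\mathbb C)$ representation. This fails for order 35.*

We prove nothing new about even orders.

**Method.** As in [GSZ1], degree-one maps reduce the problem to gluing two exteriors of knots in lens spaces. The two longitudes cut the torus of boundary holonomies into $p$ squares. Representations of one side run horizontally through these squares, and those of the other side run vertically. The new result is that a non-Seifert side crosses *more than half* of the squares, so the two sides must meet.

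To prove it, we show that one uncrossed square forces the knot to be instanton Floer simple. This step adapts the area-bisecting curves of [SZ1, GSZ2]. We then compute the algebraic number of crossings of each square, and bound its support from below by Fourier analysis on $\mathbb Z/p$.

## 2. Crossed squares

In Sections 2–6, $M$ is irreducible with incompressible torus boundary $T$, and $H_1(M)=\mathbb Z$. We assume that some filling $L=M(\alpha)$ is a lens space of odd order $p$, and we let $K\subset L$ be its core.

Let $\lambda$ be the longitude and $(\mu,\lambda)$ a meridian–longitude basis. Write $\alpha=p\mu+q\lambda$ and choose $c$ with $cq\equiv1 \pmod p$. Write $t=[\mu]$ multiplicatively, and orient $K$ so that $[K]=t^c$. Let $g\geq1$ be the Seifert genus of $M$, let $\Delta$ be the symmetrized Alexander polynomial, and let $\sigma$ be the Levine–Tristram signature. Put $N=\Delta''(1)$ and $\zeta=e^{2\pi i/p}$. A *universal* sign is one that depends only on orientation conventions.

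### The weights

Suppose $p\geq3$. The deck transformation $[K]$ acts on the universal cover $S^3$ as $\mathrm{diag}(\zeta^a,\zeta^b)$, for some units $a,b$ modulo $p$.

Let $L_0$ be obtained from $L$ by replacing $M$ with a solid torus $M_0$ having the same longitude. We fix conventions so that its weights are $(1,c)$. The self-linking of $[K]$ is $ab/p$ up to a universal sign. It is determined by the boundary data, so it is the same in $L$ and $L_0$. Hence $ab\equiv c$, and the cores of the Heegaard solid tori of $L$ represent $t^a$ and $t^b$.

Put $\{n\}=t^{n/2}-t^{-n/2}$ and
$$\Delta_{a,b}=\frac{\{1\}\{ab\}}{\{a\}\{b\}}.$$
For coprime positive $a,b$ this is the Alexander polynomial of the torus knot $T(a,b)$. When $t^p=1$, we take $t^{1/2}$ to be a $p$-th root of unity. The value then depends only on $\pm a,\pm b$ modulo $p$. We claim that
$$\Delta(t)=\Delta_{a,b}(t)\ne0\qquad(t^p=1,\ t\neq1).\tag{2.1}$$

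Indeed, the Reidemeister torsion of $L$ equals both $\Delta/((t-1)(t^c-1))$ and $1/((t^a-1)(t^b-1))$, up to units $\pm t^e$. Choose coprime positive representatives $a,b$. Then $\Delta\equiv\pm t^e\Delta_{a,b}$ modulo $1+t+\dots+t^{p-1}$. Evaluating at $1$ modulo $p$ shows that the sign is $+$. Both polynomials are real at $\zeta$, so $e\equiv0 \pmod p$.

### The squares

A point $\xi\in\mathrm{Hom}(H_1T,\mathbb R)$ defines a representation $\gamma\mapsto e^{i\pi\xi(\gamma)}$ into the unit quaternions $SU(2)$. Use the coordinates $x=\xi(\lambda)$ and $y=\xi(\alpha)$. Then
$$\Lambda:=\mathrm{Hom}(H_1T,\mathbb Z)=\{(x,y)\in\mathbb Z^2:x\equiv cy \bmod p\}.$$
The torus $\mathbb T=\mathbb R^2/2\Lambda$ parametrizes these representations, and $\mathbb T'=\mathbb R^2/\Lambda$ parametrizes their adjoint representations. Abelian representations of $\pi_1M$ restrict to the lines $x\in2\mathbb Z$. These lines project to a circle $R\subset\mathbb T$.

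Let $X\subset\mathbb R^2$ consist of

* the points that extend to irreducible $SU(2)$ representations of $\pi_1M$, and
* the points with $x\in2\mathbb Z$ and $\Delta(e^{2\pi i\xi(\mu)})=0$.

The set $X$ is closed, because a reducible limit of irreducibles gives a point of the second kind [HPS, Theorem 2.7]. It misses the lines $y\in\mathbb Z$. For points of the second kind this follows from (2.1). For the first kind, $\rho(\alpha)=\pm1$ makes $\mathrm{ad}\,\rho$ factor through the cyclic group $\pi_1L$, which forces $\rho$ to be abelian.

For $(x,y)\in\mathbb Z^2$, give this vertex and the square $[x,x+1]\times[y,y+1]$ the *index* $x-cy\in\mathbb Z/p$. The index labels the $p$ squares of $\mathbb T'$. A square is **crossed** if it contains a connected subset of $X+\Lambda$ meeting both of its vertical sides.

We use two standard facts about a rectangle. A continuum joining its vertical sides meets every continuum joining its horizontal sides. If a compact subset contains no continuum joining the vertical sides, then some arc from bottom to top misses both the subset and the vertical sides.

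**Theorem 2.1.** *At least one of the following holds.*

*(a) More than $p/2$ of the $p$ squares are crossed. If $p\le11$, then in addition at least one of any two vertically adjacent squares is crossed.*

*(b) $M$ is Seifert fibred and $p\ge7$.*

The proof occupies Sections 3–6.

## 3. An uncrossed square forces Floer simplicity

Call a symmetric integral Laurent polynomial $\Delta$ with $\Delta(1)=1$ **$p$-positive** if $\Delta\cdot(1+t+\dots+t^{p-1})$ has nonnegative coefficients.

**Proposition 3.1.** *If some square is uncrossed, then $\Delta$ is $p$-positive and has breadth $2g$.*

*Proof.* We show that the instanton knot homology satisfies $\dim KHI(L,K)\le p$. This suffices, for the following reason. The graded Euler characteristic of $KHI(L,K)$ is $\Delta\cdot(t^p-1)/(t-1)$ up to a unit [LY, Theorem 1.6], and its coefficients sum to $p$. So they are nonnegative, and there is no cancellation in the Euler characteristic. The grading detects the genus: its support has breadth $2g+p-1$ (see [BLSY, §5]). Hence $\Delta$ has breadth $2g$.

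*Step 1: a curve.* The annulus $\mathbb A=(\mathbb R/2p\mathbb Z)\times(0,1)$ embeds in $\mathbb T$ and is disjoint from $-\mathbb A$. For small $\epsilon>0$, the part of $X+\Lambda$ in $\mathbb A$ lies in $\epsilon<y<1-\epsilon$. The interior of an uncrossed square contains an embedded arc $\gamma$ that spans the band $\epsilon\le y\le1-\epsilon$ and misses $X+\Lambda$. Since $(p,0)\in\Lambda$, the arc $\gamma+(p,0)$ also misses $X+\Lambda$.

Form a loop $\Gamma$ by going up $\gamma$, right along $y=1-\epsilon$, down $\gamma+(p,0)$, and right along $y=\epsilon$. It is embedded and misses $X$. It meets $R$ transversely in exactly $p$ points. The area below it is $2p\epsilon+p(1-2\epsilon)=p$, which is half the area of $\mathbb A$. Smooth its corners, preserving these properties.

A compactly supported Hamiltonian isotopy of $\mathbb A$ now carries $\Gamma_0=\{y=\frac12\}$ to $\Gamma$. Extend the Hamiltonian to an even function on $\mathbb T$.

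We apply the shearing method of [Z], in the $C^1$ form of [SZ1]. Approximate the Hamiltonian by finite cosine sums that are piecewise constant in time, and apply the Lie–Trotter product formula. This approximates the time-one map in $C^1$ by a finite composition $\phi$ of shears. Each shear is a flow of a function $\cos\pi\xi(\delta)$ with $\delta\in H_1T$. For a good enough approximation, $\phi(\Gamma_0)\subset\mathbb A$ still misses $X$ and meets $R$ transversely in $p$ points. By [Z, Theorem 4.2], there is a holonomy perturbation on $T\times[0,1]$ whose perturbed flat connections relate the two boundary holonomies by $\phi$.

*Step 2: the generators.* Let $\Sigma$ be a once-punctured torus with generators $u,v$. Let $Z=M\cup(S^1\times\Sigma)$, where the circle factor $z$ is glued to $\alpha$, and let $w$ be dual to $v$. Then $\dim I^w_*(Z)=2\dim KHI(L,K)$ [KM, §7.6].

Every flat connection on $S^1\times\Sigma$ in this bundle is irreducible and has a unique normal form
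$$z\mapsto i,\qquad u\mapsto j,\qquad v\mapsto e^{i\psi}.$$
These connections form a regular circle. Since $[u,v]\mapsto e^{-2i\psi}$, this circle double covers $\Gamma_0$.

Insert the perturbation between the two pieces of $Z$. A critical point is then a point of this circle, with boundary value $\xi$, together with an extension of $\phi(\xi)$ over $M$. Since $\phi(\Gamma_0)$ misses $X$, the extension must be abelian. It exists exactly when $\phi(\xi)\in R$, and it is then unique. So there are $2p$ critical points.

They are nondegenerate. At each of them $\Delta$ is nonzero, so $H^1(M;\mathrm{ad})=\mathbb R$. Also $H^0(M;\mathrm{ad})\to H^0(T;\mathrm{ad})$ is an isomorphism. By Mayer–Vietoris, the kernel of the Hessian is the intersection in $H^1(T;\mathrm{ad})=\mathbb R^2$ of the tangent lines to $R$ and $\phi(\Gamma_0)$. This intersection is zero. Hence $\dim I^w_*(Z)\le2p$. ∎

## 4. The algebraic number of crossings

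Put $\kappa_n=(1+t^n)/(1-t^n)$ and
$$\Phi_{a,b}(t)=\frac{1-t^{ab}}{2(1-t)}\,(\kappa_1\kappa_{ab}-\kappa_a\kappa_b).$$
This is symmetric in $a,b$, and $\Phi_{a,-b}=t^{-ab}\Phi_{a,b}$. For example, $\Phi_{2,3}=t+t^2+t^3+t^4$.

**Proposition 4.1.** *Let $p\geq3$. There are numbers $F_j\in\frac12\mathbb Z$, for $j\in\mathbb Z/p$, such that $F_j=0$ whenever square $j$ is uncrossed, and such that $F(t)=\sum F_jt^j$ satisfies*
$$F(1)=2N,\qquad F(t)=\Phi_{a,b}(t)\quad(t^p=1,\ t\ne1).\tag{4.1}$$

We use the following theorem of Herald [Her].

> After a small generic holonomy perturbation, the irreducible moduli space of $M$ is a 1-manifold. It is compact except for finitely many ends, which approach abelian connections near roots of $\Delta$. Its double cover, given by diagonalizing on $T$, maps to $\mathbb T$ and is oriented. If $\Delta(e^{2\pi is})\ne0$, the intersection number of this cover with the circle $\xi(\mu)=s$ is
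> $$4\,\mathrm{Cas}(M(\mu))+\tfrac12\sigma(e^{2\pi is}).\tag{4.2}$$

Here $\mathrm{Cas}$ is the Casson invariant, and each term carries a universal sign. The orientation comes from the determinant line over $M$. It is therefore unchanged when $\mu$ is replaced by $\mu+\lambda$.

*Proof of Proposition 4.1.* Join the ends of Herald's curve to $R$ by short arcs. This gives a 1-chain $C$ in $\mathbb T$ with $\partial C\subset R$. By compactness, we can take $C$ in any prescribed neighbourhood of $X$. Let $C'$ be its image in $\mathbb T'$. We may assume that $C'$ misses the horizontal edges, and also misses a bottom-to-top arc in each uncrossed square.

Let $F_j$ be half the intersection number of $C'$ with the vertical midline of square $j$. Since $\partial C'$ lies on vertical edges, $F_j=0$ for uncrossed squares.

*The total.* By (4.2), adding a chain in $R$ turns $C$ into a cycle whose intersection number with $\{\xi(\mu)=\text{const}\}$ is $4\,\mathrm{Cas}(M(\mu))$. The added chain has weight $-\sigma/2$ away from the roots of $\Delta$. The same cycle works for $\mu+\lambda$. By linearity and Casson's surgery formula, its intersection number with $\{\xi(\lambda)=\text{const}\}$ is
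$$4\,\mathrm{Cas}(M(\mu+\lambda))-4\,\mathrm{Cas}(M(\mu))=2N.$$
The $p$ midlines lift to the two circles $\xi(\lambda)=\pm\frac12$, which miss $R$. So, after fixing the overall sign, $F(1)=2N$.

*The jumps.* A vertex $\xi$ of index $j$ defines a character $\chi_j=e^{2\pi i\xi}$ of $H_1(L)$, with $\chi_j([K])=\zeta^{-j}$. Put $S_j=\sigma(\chi_j(t))$. The edge between squares $j-1$ and $j$ has endpoints of indices $j$ and $j-c$. The circle $R$ double covers the union of the vertical edges. Hence (4.2) gives
$$F_j-F_{j-1}=\pm\tfrac12(S_j-S_{j-c}).\tag{4.3}$$

We compute $S_j$ using Atiyah–Patodi–Singer $\rho$-invariants. Choose a 4-manifold over $\mathbb Z$ with boundary $M\cup-M_0=M(\lambda)$. View it as a cobordism rel boundary from $M_0$ to $M$, and attach the filling solid torus times an interval. The result is a cobordism from $L_0$ to $L$.

The attachment changes neither the twisted nor the ordinary signature. In the twisted case, $T$ is acyclic for $\chi_j\ne1$. In the ordinary case, two of the three Lagrangians in Wall's correction term coincide. Thus
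$$\rho(L,\chi_j)-\rho(L_0,\chi_j)=\rho(M(\lambda),\chi_j)=\pm S_j.$$
The cotangent formula for lens spaces [APS, Proposition 2.12] now gives
$$S_j=\pm\frac1p\sum_{t^p=1,\ t\neq1}(t^{-j}-1)(\kappa_1\kappa_c-\kappa_a\kappa_b).$$
Together with (4.3), this gives $F(t)=\varepsilon\Phi_{a,b}(t)$ at the nontrivial $p$-th roots of unity, for a universal sign $\varepsilon$.

To find $\varepsilon$, take 7-surgery on the right-handed trefoil. Here $\{a,b\}=\{\pm2,\pm3\}$ and $F(1)=4$. If $\varepsilon=-1$, the $F_j$ would take the values $8/7$ and $1/7$, which are not in $\frac12\mathbb Z$. So $\varepsilon=1$. ∎

Changing the sign of $a$ or $b$ in (4.1) only translates the index $j$. We do this freely below.

## 5. Three arithmetic lemmas

Write $\langle a,b\rangle=\mathbb Z_{\ge0}a+\mathbb Z_{\ge0}b$. Put $\theta=\pi/p$ and $D_k=\Delta(\zeta^k)$.

**Lemma 5.1.** *For coprime $a,b\ge2$, $\Phi_{a,b}$ is a polynomial. Its coefficients are positive in degrees $1,\dots,ab-2$ and zero otherwise. Moreover $\Phi_{a,b}(1)=2\Delta_{a,b}''(1)$.*

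*Proof.* Taylor expansion shows that both sides of the last formula equal $(a^2-1)(b^2-1)/6$. The generating polynomial of the gaps of $\langle a,b\rangle$ is
$$H(t)=\frac1{1-t}-\frac{1-t^{ab}}{(1-t^a)(1-t^b)}.$$
Direct substitution gives $(1-t)\Phi_{a,b}=H(t)-t^{ab}H(t^{-1})$.

Let $(i,j)$ range over the positive pairs with $ia+jb<ab$. The numbers $ab-ia-jb$ list each gap once. So do the numbers $|ia-jb|$, since $ia-jb=ab-(b-i)a-jb$, and symmetrically for $jb-ia$. Hence
$$\Phi_{a,b}=\sum_{(i,j)}\ \sum_{|ia-jb|\le e<ia+jb}t^e.$$
Say $a<b$. The intervals with $j=1$ have connected union, and this union contains $[a-1,ab-a]$. For $0\le e<a$, the formula involving $H$ shows that the coefficient of $t^e$ is $e$. The symmetry $e\mapsto ab-1-e$ covers the remaining degrees. ∎

**Lemma 5.2.** *A $p$-positive polynomial $\Delta$ is determined by its values at the $p$-th roots of unity. It satisfies*
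$$\sum_{k=1}^{p-1}\frac{D_k^2}{4\sin^2k\theta}=N+\frac{p^2-1}{12}.$$
*Also $\Delta=1+(t-2+t^{-1})G(t)$, where $G$ is symmetric, has nonnegative coefficients, and satisfies $G(1)=N/2$.*

*Proof.* The polynomial $P=\Delta\cdot\sum_{|e|<p/2}t^e$ has nonnegative integer coefficients. It equals $p$ at $1$ and vanishes at the other $p$-th roots of unity. Hence $P=\sum_{j\in\mathbb Z/p}t^{e_j}$ with $e_j\equiv j \pmod p$.

Differentiating at $1$ gives $\sum e_j=0$ and $\sum e_j^2=pN+p(p^2-1)/12$. Differentiating at $\zeta^k\neq1$ gives $\sum e_j\zeta^{jk}=\omega_kD_k$, where $\omega_k$ is independent of $\Delta$ and $|\omega_k|=p/(2\sin k\theta)$. Fourier inversion gives the first claim, and Parseval's identity gives the second.

The series $\Delta/(1-t)=t^{(p-1)/2}P/(1-t^p)$ has nonnegative coefficients, hence so does $t\Delta/(1-t)^2$. The latter agrees with $G$ in degrees $\le0$, and $G$ is symmetric. Differentiating twice at $1$ gives $G(1)=N/2$. ∎

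The next lemma is the main estimate.

**Lemma 5.3.** *Suppose $4\le a<b<p/2$ and $\mathrm{lcm}(a,b)>p$. If $\Delta$ is $p$-positive and (2.1) and (4.1) hold, then $F_j\neq0$ for more than $p/2$ indices $j$.*

*Proof.* Note that $p\ge11$. In this proof $k$ ranges over $1\le k\le(p-1)/2$. Put
$$m=4N\sin^2\theta,\qquad r_k=\frac{\sin^2\theta}{\sin^2k\theta},\qquad C_k=\cos k\theta\cos abk\theta,$$
$$E_k=\sin k\theta\,\sin abk\theta\,\cot ak\theta\,\cot bk\theta,\qquad R_k=r_k^2(C_k-E_k)^2 .$$
Then $|F(\zeta^k)|=|C_k-E_k|/(2\sin^2k\theta)$ and $|E_k|=|D_k\cos ak\theta\cos bk\theta|$.

Suppose the conclusion fails. By Cauchy–Schwarz and Parseval,
$$F(1)^2\le\frac p2\sum_j F_j^2=\frac12\sum_{t^p=1}|F(t)|^2.$$
Equivalently,
$$m^2/2\le\textstyle\sum_k R_k.\tag{5.1}$$
We will contradict (5.1).

*General estimates.* Lemma 5.2 gives
$$\textstyle\sum r_kE_k^2\le\sum r_kD_k^2=\frac m2+\frac{p^2-1}6\sin^2\theta\le\frac m2+1.645.\tag{5.2}$$
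For an exact formula, expand $E_k^2=D_k^2(1-\sin^2ak\theta)(1-\sin^2bk\theta)$. Use $\sum\sin^2abk\theta/\sin^2bk\theta=a(p-a)/2$, the same identity with $a,b$ exchanged, and $\sum\sin^2abk\theta=p/4$. This gives
$$\sum r_kE_k^2=\frac m2+\sin^2\theta\left[\frac{p^2-1}6+\frac p4-\frac{a(p-a)+b(p-b)}2\right].\tag{5.3}$$

Next, $m=8\sin^2\theta\,G(1)$ and $2r_k(1-D_k)=8\sin^2\theta\,G(\zeta^k)$. Since $G$ has nonnegative coefficients, the inequalities $1-\cos z\ge0$ and $3-4\cos z+\cos2z\ge0$ give
$$m\ge2(1-D_1),\qquad 3m\ge8(1-D_1)-2r_2(1-D_2).\tag{5.4}$$

Finally, $\cos z\le(\sin z/z)^2$ on $(0,\pi/2)$, so $r_k|C_k|\le k^{-2}$. Hence
$$\textstyle\sum_{k\ge2}r_k^2C_k^2\le0.0824,\qquad\sum_{k\ge3}r_k^2C_k^2\le0.02.\tag{5.5}$$

*The term $k=1$.* Put $s=|\sin ab\theta|$. Then $|C_1|\le\sqrt{1-s^2}$ and $|E_1|\le sp/(\pi ab)$. Taking $\zeta^{1/2}=-e^{i\theta}$ in (2.1) gives
$$D_1=(-1)^{(a-1)(b-1)}\frac{\sin\theta\,\sin ab\theta}{\sin a\theta\,\sin b\theta}.$$

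We always have $ab>p$. If $D_1>0$, then in fact $ab>2p$. This is automatic when $a$ and $b$ are both even, and otherwise it follows from $\sin ab\theta>0$.

When $ab>2p$ we have $a\ge5$, $p\ge13$ and $(a\theta)(b\theta)>(5\theta)(2\pi/5)$. The function $z\mapsto\log\sin e^z$ is increasing and concave for $e^z<\pi/2$. Therefore $\sin a\theta\sin b\theta\ge\sin5\theta\sin(2\pi/5)$. The quotient $\sin\theta/(\sin5\theta\sin(2\pi/5))$ decreases with $p$. It is below $0.27$ at $p=13$ and below $0.24$ at $p=21$.

So one of the following holds.

* **(I)** $D_1\le0$ and $R_1\le1+\pi^{-2}<1.11$.
* **(II)** $a\ge5$ and $D_1\le0.27s$, with $D_1\le0.24s$ if $p\ge21$. Moreover
$$R_1\le\left(\sqrt{1-s^2}+\tfrac s{2\pi}\right)^2\le1+0.32s-0.97s^2.$$

*Case $a>p/4$.* Here $a\ge(p+1)/4$ and $b\ge(p+5)/4$. So the bracket in (5.3) is at most $-p^2/48-p/8+31/48\le-p^2/48$. Since $p^2\sin^2\theta>9.6$, we get $\sum r_kE_k^2\le m/2-0.2$. Also $r_k\le0.272$ for $k\ge2$. Using $(u-v)^2\le\frac52u^2+\frac53v^2$ and (5.5),
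$$\textstyle\sum_{k\ge2}R_k\le\frac52(0.0824)+\frac53(0.272)(\frac m2-0.2)\le0.116+0.227m.$$
Thus (5.1) gives $h(m)\le R_1$, where $h(m)=m^2/2-0.227m-0.116$. This function is increasing for $m\ge1$.

In (I), (5.4) gives $m\ge2$, so $h(m)\ge1.43>R_1$. In (II), it gives $m\ge2-0.54s$, so
$$h(m)-R_1\ge0.43-1.28s+1.11s^2>0,$$
because the discriminant is negative. Both are contradictions.

*Case $a<p/4$.* Here $p\ge17$, so $r_2\le0.259$ and $r_k\le0.122$ for $k\ge3$. Put $z=2a\theta<\pi/2$. From $|\sin2ab\theta|\le a|\sin2b\theta|$ we get
$$|D_2|\le z/\sin z\le\pi/2,\qquad |E_2|\le z\cot z\le1.$$
Hence $R_2\le(0.25+0.259)^2\le0.26$, and (5.4) gives $m\ge2.22-\frac83D_1$. Using $(u-v)^2\le5u^2+\frac54v^2$, (5.2) and (5.5),
$$\textstyle\sum_{k\ge2}R_k\le0.26+5(0.02)+\frac54(0.122)(\frac m2+1.645)\le0.611+0.077m.$$
Thus (5.1) gives $h(m)\le R_1$, where now $h(m)=m^2/2-0.077m-0.611$. This is again increasing for $m\geq1$.

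In (I), $h(m)\ge h(2.22)>1.68>R_1$. In (II), $p>4a\ge20$, so $m\ge2.22-0.64s$ and
$$h(m)-R_1\ge0.68-1.70s+1.17s^2>0,$$
because the discriminant is negative. Both are contradictions. ∎

## 6. Proof of Theorem 2.1

The following lemma is due in substance to Hedden [Hed] and Rasmussen [Ra].

**Lemma 6.1.** *Two knots in $L$ that represent the same generator of $H_1(L)$ are isotopic if both have genus at most $(p+1)/4$.*

*Proof.* Baker [Ba, Theorem 1.1] proved that a knot generating $H_1(L)$, of genus $g$ with $p\ge4g-1$, has bridge number at most one. Hedden [Hed, Proposition 3.3] proved that a one-bridge knot with $\dim\widehat{HFK}=p$ is a simple knot. Each homology class contains exactly one simple knot. So it suffices to check that $\dim\widehat{HFK}=p$.

The Alexander grading has breadth $2g+p-1<2p$. In each $\mathrm{Spin}^c$ structure, $\widehat{HFK}$ therefore occupies at most two adjacent filtration levels. The vertical and horizontal differentials map between these levels in opposite directions, and each has one-dimensional homology. So the levels have dimensions $n$ and $n+1$, and both maps have rank $n$. Their composite on the larger level is a surjection followed by an injection, so it has rank $n$. It vanishes because $\partial^2=0$. Hence $n=0$. ∎

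If every square is crossed, then (a) of Theorem 2.1 holds. So assume that some square is uncrossed. By Proposition 3.1, $\Delta$ is $p$-positive of breadth $2g>0$. In particular $p\geq3$. Normalize the weights so that $1\le a\le b<p/2$, and put $\ell=\mathrm{lcm}(a,b)$.

**Case 1: $p\in\langle a,b\rangle$ or $a\mid b$.** If $a\mid b$, replace $b$ by $p-b$. Then $p\in\langle a,b\rangle$ in either case, and so $a,b$ are coprime.

Up to a shift, $\Delta_{a,b}/(1-t)$ is the generating series of $\langle a,b\rangle$. This set is closed under adding $p$, so $\Delta_{a,b}$ is $p$-positive. Lemma 5.2 gives $\Delta=\Delta_{a,b}$. Hence $2g=(a-1)(b-1)$, which forces $a,b\ge2$ and $p\geq5$. By (4.1) and Lemma 5.1, $F\equiv\Phi_{a,b}$ modulo $t^p-1$. Thus at least $\min(p,ab-2)$ squares are crossed.

If $p=5$, at most one square is uncrossed, and (a) holds.

If $p<4g-1$, then $ab>(p+9)/2$, so more than half of the squares are crossed. When also $p\le11$, this inequality and $ab\in\{6,10,12,14,\dots\}$ give $ab\ge p+1$. Then at most one square is uncrossed. So (a) holds.

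Otherwise $p\ge7$ and $p\ge4g-1$. The Heegaard cores of $L$ represent $t^a$ and $t^b$. By Mayer–Vietoris, the Heegaard torus contains a simple closed curve $K'$ that winds $b$ times around the first core and $a$ times around the second. Its class is $t^{ab}=[K]^{\pm1}$. Its exterior is Seifert fibred over $D^2(a,b)$ and has genus $(a-1)(b-1)/2=g$. By Lemma 6.1, $K$ is isotopic to $K'$ up to orientation. So (b) holds.

**Case 2: Case 1 fails and $\ell<p$.** Let $d=\gcd(a,b)$, and write $a=da'$, $b=db'$ and $n=p-\ell$. Since Case 1 fails, $d\ge2$ and $a'b'\ge6$. Also $\gcd(d,n)=1$. Put
$$\Delta^*=\Delta_{a',b'}(t^d)\,\Delta_{d,n}(t).$$
This agrees with $\Delta_{a,b}$ at the nontrivial $p$-th roots of unity, because $n\equiv-\ell$ and $dn\equiv-ab$ modulo $p$.

Up to a shift, $\Delta^*/(1-t)$ is the generating series of $\langle a,b\rangle+\{0,n,\dots,(d-1)n\}$. This set is closed under adding $p=n+\ell$, because both $\ell$ and $dn+\ell=d(n+a'b')$ lie in $\langle a,b\rangle$. So $\Delta=\Delta^*$ by Lemma 5.2.

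Adding and subtracting $\kappa_d\kappa_\ell$ in the definition of $\Phi_{a,b}$ gives
$$F(t)=t^{-dn}\Phi_{d,n}(t)+\frac{1-t^{d\ell}}{1-t^\ell}\cdot\frac{1-t^d}{1-t}\cdot\Phi_{a',b'}(t^d)$$
at the nontrivial $p$-th roots of unity. This also holds at $t=1$, where both sides equal $2\Delta''_{d,n}(1)+2d^2\Delta''_{a',b'}(1)$.

The right side has nonnegative coefficients. Its exponents lie in $[-dn,d\ell)$, an interval containing each residue modulo $p$ exactly $d$ times. By Lemma 5.1, and because $\Phi_{d,1}=0$ when $n=1$, at most $d+2d^2$ coefficients in this interval vanish. So at most $2d+1$ of the $F_j$ vanish. Since $p>\ell\ge6d$, this is less than $p/2$, and $p\geq13$. So (a) holds.

**Case 3: Case 1 fails and $\ell>p$.** If $a\le3$ and $a\nmid b$, then $p-b$ or $p-2b$ is a positive multiple of $a$, which is Case 1. So $4\le a<b$. Lemma 5.3 shows that more than half of the squares are crossed.

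If $p\le11$, then $(p,a,b)=(11,4,5)$. The polynomial $t^2-1+t^{-2}$ is $11$-positive and congruent to $\Delta_{4,5}$ modulo $t^{11}-1$. So it equals $\Delta$, and $F(1)=16$. The coefficients of $\Phi_{4,5}$ modulo $t^{11}-1$ are $(5,6,6,6,6,6,6,6,5,4,4)$, with sum $60$. Subtracting $4$ from each gives
$$(F_j)=(1,2,2,2,2,2,2,2,1,0,0).$$
The two zeros have consecutive indices. The indices of vertically adjacent squares differ by $c\equiv\pm2$. So (a) holds. ∎

## 7. Proofs of Theorems A and B

If $|H_1(Y)|$ is odd, then $H^2(Y;\mathbb Z/2)=0$, so every $PSL(2,\mathbb C)$ representation of $\pi_1Y$ lifts to $SL(2,\mathbb C)$. In this section, representations take values in $PSL(2,\mathbb C)$ unless stated otherwise. *Irreducible* means having no fixed point in $\mathbb{CP}^1$.

Call an irreducible representation *tame* if its image contains no parabolic element. Irreducible $SO(3)$ representations are tame, as are holonomies of closed hyperbolic manifolds.

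**Proposition 7.1.** *Let $Y$ be closed and not a lens space, with $n=|H_1(Y)|$ odd. Suppose that $n<35$ or that $n$ is prime. Then $Y$ has an irreducible representation or admits a degree-one map to a Motegi manifold. If $n\le3$, then $Y$ has a tame representation.*

*Proof.* We run the argument first for $n\le3$, and then in general. Steps 2 and 4 use the case $n\le3$, but they do not arise in that case.

Degree-one maps are surjective on $\pi_1$. Rong [Ro, Theorem 3.9] proved that in an infinite sequence of degree-one maps of closed 3-manifolds, all but finitely many are homotopy equivalences. So, replacing $n$ by a divisor, we may assume that $Y$ is *minimal*: every degree-one map from $Y$ that is not injective on $\pi_1$ has a lens space as its target.

**Step 1: decomposing $Y$.** A free product of two nontrivial abelian groups of odd order has an irreducible $SO(3)$ representation, by rotations about different axes. This handles connected sums, whose summands are lens spaces by minimality.

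If $Y$ is hyperbolic, we use its holonomy. A Seifert fibred rational homology sphere with no irreducible $SU(2)$ representation is a lens space or has homology of even order ([SZ2, Theorem 1.2]; see [GSZ1, Lemma 8.2]). So by geometrization we may assume that $Y$ is irreducible and that its JSJ tree has at least two leaves.

For a submanifold $M\subset Y$ bounded by a torus, put $A(M)=H_1(M,\partial M)\cong\mathrm{Tors}\,H_1(M)$. This is a quotient of $H_1(Y)$. For distinct leaves $M,M'$, collapsing the rest of $Y$ gives a surjection $\pi_1Y\to A(M)*A(M')$. So we may assume that some leaf $M_2$ has $H_1(M_2)=\mathbb Z$. This leaf is Seifert fibred or hyperbolic.

Write $Y=M_1\cup_TM_2$, with rational longitudes $\lambda_1,\lambda_2$. Put $A=A(M_1)$ and $p=|\lambda_1\cdot\lambda_2|$. Let $o$ be the order of $\lambda_1$ in $H_1(M_1)$. Then $o$ divides $|A|$, and
$$n=|H_1(M_1(\lambda_2))|=o\,|A|\,p.$$

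**Step 2: the case $o>1$.** Here $n$ is composite and $n\ge9p$, so $p\le3$.

The group $H_1(T)/\langle o\lambda_1\rangle$ embeds in $H_1(M_1)$, and $\mathbb C^*$ is divisible. So any representation of $\pi_1M_2$ that is diagonalizable on $T$ and kills $\lambda_1^o$ extends over $M_1$. If $M_2(\lambda_1)$ is not a lens space, we apply this to a tame representation of $M_2(\lambda_1)$.

Otherwise it suffices to find an irreducible representation of $\pi_1M_2$ in which $\lambda_1$ has order $o$. Since $o\geq3$, it is automatically diagonalizable on $T$.

If $M_2$ is Seifert fibred, its base is $D^2(a,b)$ with $a,b$ coprime, and $\lambda_1$ meets the fibre once. Since $o$ is odd, the triangle group $(a,b,o)$ is not Euclidean. We use its standard spherical or hyperbolic representation.

If $M_2$ is hyperbolic, the core of $M_2(\lambda_1)$ lifts to a hyperbolic knot in $S^3$. By the orbifold theorem [BP], the orbifold with cone angle $2\pi/o$ along this knot is hyperbolic, unless $o=3$ and the knot is the figure-eight. In the hyperbolic case, Mostow rigidity extends its holonomy to the quotient orbifold, which gives the required representation. In the exceptional case $p=1$, because the figure-eight complement has isometry group of order 8. We then use the surjection of the figure-eight group onto $A_4\subset SO(3)$ that sends a meridian to a 3-cycle.

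From now on $o=1$. Pinching either side to a solid torus [GSZ1, Proposition 4.2] gives a degree-one map that is not injective on $\pi_1$. So $M_1(\lambda_2)$ and $M_2(\lambda_1)$ are lens spaces. Theorem 2.1 therefore applies to $M_2$, and also to $M_1$ if $A=0$.

**Step 3: alternative (a) holds for $M_2$, and also for $M_1$ if $A=0$.** Use the coordinates $x=\xi(\lambda_2)$ and $y=\xi(\lambda_1)$. The crossings of $M_2$ are horizontal and miss the lines $y\in\mathbb Z$.

Let $W\subset\mathbb R^2$ be the closed set of points that extend to $SU(2)$ representations of $\pi_1M_1$. It suffices to show that $W+\Lambda$ meets a crossing of $M_2$. At such a point the two adjoint representations agree on $T$, so they glue to an $SO(3)$ representation of $\pi_1Y$. It is irreducible on $M_1$ because $y\notin\mathbb Z$.

If $A=0$, then $M_1$ crosses more than half of the squares vertically, and $M_2$ crosses more than half horizontally. Some square is crossed both ways, and we are done.

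Now let $A\ne0$. Then $p\le11$. We first check that $M_1(\lambda_1)$ contains no nonseparating sphere.

* For $p=1$, this is part of [GSZ1, Propositions 9.4 and 9.5], which treat nontrivial nullhomologous knots in lens spaces.
* For $p>1$, a reducible filling at distance $p$ from a cyclic filling forces $M_1$ to be Seifert fibred or a cable on the twisted $I$-bundle over the Klein bottle [BZ, Theorem 1.2]. But $Y$ contains no Klein bottle, since $n$ is odd. If $M_1$ is Seifert fibred, then $M_1(\lambda_1)$ is a surface bundle with fibre of positive genus, so it is irreducible.

It follows that $I^w_*(M_1(\lambda_1))\ne0$, where $w$ is dual to the core of the filling [GSZ1, Proposition 9.5].

The set $W$ contains the lines $y\in2\mathbb Z$. It meets the lines $x\in\mathbb Z$ only at points with $y\in2\mathbb Z$, because $M_1(\lambda_2)$ is a lens space. In particular, it misses the points of $\Lambda$ on $y=1$. These points project to two corners of the pillowcase $\mathbb T/\pm1$. By [GSZ1, Proposition 3.1], the nonvanishing of $I^w_*$ implies that the image of $W$ separates these two corners.

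Consequently, some rectangle $[j,j+1]\times[0,2]$ with $j\in\mathbb Z$ contains a continuum in $W$ joining its bottom to its top. Otherwise each such rectangle could be traversed from left to right in the complement of $W$. Joining these paths along the open vertical sides would connect the two corners.

By (a), $M_2$ crosses one of the two squares in this rectangle. That crossing meets $W$, as required.

**Step 4: the remaining case.** Exchanging the two sides if necessary when $A=0$, we may assume that $M_2$ is Seifert fibred and $p\ge7$. Then $|A|\le3$.

If $M_i$ is Seifert fibred, with fibre $h_i$, then its base is a disc because $n$ is odd. Since it has a lens space filling, there are exactly two cone points, of orders $a_i,b_i\ge2$. Its lens space slopes are exactly those at distance one from $h_i$. Computing $H_1(M_i,\partial M_i)$ and $H_1(M_i(h_i))$ gives
$$|A(M_i)|=\gcd(a_i,b_i),\qquad v_i:=|h_i\cdot\lambda_i|=\mathrm{lcm}(a_i,b_i).$$
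In particular $v_2\ge6$ and $|h_2\cdot\lambda_1|=1$. So $H_1(M_1(h_2))$ has order $|A|\le3$.

Suppose $M_1(h_2)$ is not a lens space. Then it has a tame representation $\rho$. In $\pi_1M_2/\langle h_2\rangle=\mathbb Z/a_2*\mathbb Z/b_2$, the class $\lambda_1$ is a product of generators of the two factors. If $\rho(\lambda_1)=1$, extend $\rho$ trivially over $M_2$.

Otherwise a lift of $\rho(\lambda_1)$ has trace $\tau\ne\pm2$, and this trace determines its conjugacy class. There are matrices in $SL(2,\mathbb C)$ with traces $2\cos(\pi/a_2)$ and $2\cos(\pi/b_2)$ whose product has trace $\tau$. After conjugation, they extend $\rho$ over $M_2$. Either way, $Y$ has an irreducible representation.

Finally, suppose $M_1(h_2)$ is a lens space. Then $M_1$ has two cyclic fillings at distance $v_2>1$. By the cyclic surgery theorem [CGLS], $M_1$ is Seifert fibred. Thus $|h_1\cdot h_2|=|h_1\cdot\lambda_2|=1$, and
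$$\lambda_1=\pm h_1\pm v_1h_2,\qquad\lambda_2=\pm v_2h_1\pm h_2,\qquad p=v_1v_2\pm1.$$
If $|A|=3$, then $v_1\geq3$ and $n=3p\ge51$, contrary to hypothesis. So $A=0$, and both $M_1(h_2)$ and $M_2(h_1)$ are $S^3$. The $M_i$ are therefore torus knot exteriors, and the meridian of each is the fibre of the other. So $Y$ is a Motegi manifold. ∎

**Proof of Theorem B.** Degree-one maps are surjective on $H_1$, and every Motegi manifold has $|H_1|\geq35$. So Proposition 7.1 gives the first claim. The Motegi manifold built from two right-handed trefoils has $|H_1|=35$. ∎

**Proof of Theorem A.** The last assertion is contained in Proposition 7.1. If $p$ has the form $(*)$, then a Motegi manifold violates (1).

Conversely, suppose $p$ is not of the form $(*)$. A manifold with homology $\mathbb Z/p$ then admits no degree-one map to a Motegi manifold, since the target would have homology of order $p$. So Proposition 7.1 proves (1) for $r=1$. For an odd prime, the case $r=1$ implies (1) for all $r$, by [GSZ1, Theorem 9.1]. ∎
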